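\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.} }{\hfill$\Box$\medskip}

\begin{document}

\centerline{\bf A SHORT PROOF OF EXISTENCE IN PERTURBED BALLS}
\centerline{\bf FOR TWO FAMILIES OF EXTREMAL OPERATORS}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

When $F$ is the Laplacian in dimension $N\ge3$, the solvability of
\begin{equation}\label{P}
Fu+u^p=0,\quad u>0\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega,
\end{equation}
is governed by the Sobolev exponent. Every smooth bounded domain carries a solution if $1<p<(N+2)/(N-2)$, and for the remaining $p>1$ no star-shaped domain does \cite{Po}.

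The threshold moves if the Laplacian is replaced by one of the extremal operators of Pucci \cite{Pu}. For $0<\lambda\le\Lambda$, the first family is
$$
\M^+_{\lambda,\Lambda}u=\max_{\lambda I\le A\le\Lambda I}{\rm tr}(AD^2u),\qquad
\M^-_{\lambda,\Lambda}u=\min_{\lambda I\le A\le\Lambda I}{\rm tr}(AD^2u).
$$
The second is linear, with coefficients discontinuous at the origin. With $r=|x|$, it is given by
$$
Q^+_{\lambda,\Lambda}=\lambda\Delta+(\Lambda-\lambda)\partial_r^2,\qquad
Q^-_{\lambda,\Lambda}=\Lambda\Delta+(\lambda-\Lambda)\partial_r^2 .
$$
Both families come with the effective dimensions
$$
\widetilde N_+=\frac\lambda\Lambda(N-1)+1,\qquad \widetilde N_-=\frac\Lambda\lambda(N-1)+1 ,
$$
and we assume that the relevant one exceeds $2$. For radial solutions in a ball, the critical exponent of $Q^\pm_{\lambda,\Lambda}$ is $(\widetilde N_\pm+2)/(\widetilde N_\pm-2)$. That of $\M^\pm_{\lambda,\Lambda}$ is a number $p^*_\pm$ found by Felmer and Quaas \cite{FQ}. For the sign $+$ and $\lambda<\Lambda$, both are larger than the Sobolev exponent.

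Esteban, Felmer and Quaas \cite[Theorems 2.2 and 3.2]{EFQ} proved that, in the whole range below these exponents, (\ref{P}) remains solvable in domains close to the ball. Following Dancer \cite{Da}, they show that the radial solution has nonzero Leray--Schauder degree. For $Q^+_{\lambda,\Lambda}$ they construct Green functions and prove nondegeneracy by an expansion in spherical harmonics. For $\M^+_{\lambda,\Lambda}$ they combine symmetry and uniqueness in the ball with a deformation to the Laplacian, which requires $p^*_+$ to depend continuously on the ellipticity constants. Cowan \cite{Co} later studied $Q^+_{\lambda,\Lambda}$ under perturbations of the ball and of the nonlinearity.

The aim of this note is to obtain both theorems of \cite{EFQ}, for both signs, from a single application of Schauder's fixed point theorem. There is no degree computation, nondegeneracy theorem, Green function or deformation of the operator.

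The idea is to imitate the shooting method. We truncate the nonlinearity, let the boundary value be an unknown constant $a$, and confine the value at the origin to a small interval. The resulting map has relatively compact range, so it has a fixed point for every domain. In the ball, a reflection argument shows that a fixed point is radial. It is then a dilate of the radial solution, and the sign of $a$ excludes all dilates but one. In a nearby domain the fixed points are therefore close to the radial solution. Neither constraint is active there, and this forces $a=0$.

The projection onto an interval that we use is the device by which the Poincar\'e--Miranda theorem \cite{Mi} is commonly deduced from Brouwer's. The reflection arguments are also of known types; they are credited and proved below. We quote only standard facts on the Dirichlet problem and the radial theorem of \cite{FQ} that defines $p^*_\pm$.

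Section 2 contains the whole argument for $Q^\pm_{\lambda,\Lambda}$. Section 3 treats $\M^\pm_{\lambda,\Lambda}$, for which the reflection argument is different and the fixed point argument is the same.

\section{The extremal operators $Q^\pm_{\lambda,\Lambda}$.}

Let $Q=Q^\pm_{\lambda,\Lambda}$ and $d=\widetilde N_\pm>2$. Put $\sigma=\Lambda$ for the sign $+$ and $\sigma=\lambda$ for the sign $-$. In polar coordinates,
\begin{equation}\label{polar}
Q=\sigma\Big(\partial_r^2+\frac{d-1}{r}\,\partial_r+\frac{d-1}{N-1}\,\frac{\Delta_\theta}{r^2}\Big).
\end{equation}
We write $B_R$ for the ball of radius $R$ about the origin, $B=B_1$ and $t_+=\max\{t,0\}$. Radial functions are identified with their profiles. The radial case is classical, and we recall its proof by the Pohozaev identity.

\begin{theorem}\label{radQ}
If $1<p<(d+2)/(d-2)$, there is a radial nonincreasing function $U\in C^2(\R^N)$ such that
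\begin{equation}\label{U}
QU+U_+^p=0,\qquad U>0\ \mbox{ for }r<1,\qquad U<0\ \mbox{ for }r>1 .
\end{equation}
\end{theorem}

\begin{pf}
Let $V$ solve $-(r^{d-1}V')'=r^{d-1}V_+^p$ with $V(0)=1$, $V'(0)=0$. Then $V'<0$ for $r>0$. If $V(R)=0$, we take $U(r)=(\sigma R^2)^{1/(p-1)}V(Rr)$.

Suppose instead that $V>0$ everywhere. Then $-V'\ge rV^p/d$, so $V\le Cr^{-2/(p-1)}$. The function $W=rV'+(d-2)V$ satisfies $W'=-rV^p<0$. It is nonnegative, since otherwise $rV'\le-c<0$ for large $r$ and $V$ would become negative. Now
$$
P=\frac{r^{d-1}V'W}{2}+\frac{r^dV^{p+1}}{p+1}
\quad\mbox{satisfies}\quad
P'=\Big(\frac d{p+1}-\frac{d-2}2\Big)r^{d-1}V^{p+1}>0
$$
and $P(0)=0$. But $P\le Cr^{d-2(p+1)/(p-1)}\to0$ as $r\to\infty$, a contradiction.
\end{pf}

We turn to the Dirichlet problem. Let $L=\sum a_{ij}\partial_{ij}$, where $(a_{ij})$ is measurable with eigenvalues in $[\lambda,\Lambda]$. Let $G\subset B_2$ be open and $u\in C(\overline G)\cap W^{2,N}_{loc}(G)$. We use the following facts from \cite{GT}.
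\begin{itemize}
\item[(a)] If $Lu\ge-f$, then $\sup_Gu\le\sup_{\partial G}u+C\|f\|_{L^N(G)}$, with $C=C(N,\lambda,\Lambda)$. If $Lu\ge0$ and $G$ is connected, $u$ has no interior maximum unless it is constant (Theorems 9.1 and 9.6).
\item[(b)] If $G$ satisfies a uniform exterior cone condition and $u=0$ on $\partial G$, then $\|u\|_{C^\alpha(\overline G)}\le C\|Lu\|_{L^\infty(G)}$, where $\alpha>0$ and $C$ depend only on $G,\lambda,\Lambda$ (Corollary 9.29).
\item[(c)] For such $G$ and continuous $a_{ij}$, the problem $Lu=f\in L^\infty(G)$, $u=0$ on $\partial G$, is solvable, with interior $W^{2,N}$ estimates (Theorems 9.30 and 9.11).
\end{itemize}

A solution of $-Qu=f$ in $G$ is a function in $C(\overline G)\cap W^{2,N}_{loc}(G\setminus\{0\})$ that satisfies the equation almost everywhere. The weak maximum principle holds in this class: since $Q|x|^{2-d}=0$, we may apply (a) to $u-\varepsilon|x|^{2-d}$ outside a small ball and let $\varepsilon\to0$. As $-Q(R^2-|x|^2)\ge2N\lambda$, any solutions of $-Qu_i=f_i$ in $G\subset B_R$ satisfy
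\begin{equation}\label{comp}
|u_1-u_2|(x)\le\sup_{\partial G}|u_1-u_2|+\frac{R^2-|x|^2}{2N\lambda}\,\sup_G|f_1-f_2| .
\end{equation}

Let $X=C(\overline{B}_2)$, with the supremum norm. We call a domain $\Omega\subset B_{3/2}$ {\it regular} if it satisfies a uniform exterior cone condition. Every Lipschitz domain in $B_{3/2}$ is regular.

\begin{lemma}\label{dir}
Let $\Omega$ be regular and $f\in X$. The problem $-Qv=f$ in $\Omega$, $v=0$ on $\partial\Omega$, has a unique solution $T_\Omega f$, which we extend by zero. The map $T_\Omega:X\to X$ is continuous and sends bounded sets to relatively compact sets.
\end{lemma}

\begin{pf}
Smooth the coefficients of $Q$ inside $B_{1/k}$, keeping the ellipticity constants, and solve by (c). The solutions are bounded in $W^{2,N}_{loc}(\Omega\setminus\{0\})$, and by (b) their $C^\alpha(\overline\Omega)$ norms are at most $C\|f\|$. A subsequence converges to a solution with the same H\"older bound, which gives existence and compactness. Uniqueness and continuity follow from (\ref{comp}).
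\end{pf}

\begin{remark}\em
By uniqueness, the whole approximating sequence converges to $T_\Omega f$. Thus $T_\Omega f$ is the good solution in the sense of \cite{CEF}, which is the notion used in \cite{EFQ}.
\end{remark}

From now on $\{\Omega_n\}$ is a sequence of regular domains with
\begin{equation}\label{dom}
B_{1-\varepsilon_n}\subset\Omega_n\subset B_{1+\varepsilon_n},\qquad 0<\varepsilon_n\le\tfrac12,\qquad \varepsilon_n\to0 .
\end{equation}
Up to discarding finitely many terms, this is the convergence assumed in \cite{EFQ}. The cones may depend on $n$ in any way.

\begin{lemma}\label{conv}
For all $f\in X$ we have $\|T_{\Omega_n}f-T_Bf\|\le 4\varepsilon_n\|f\|/(N\lambda)$.
\end{lemma}

\begin{pf}
By (\ref{comp}) with $u_2=0$ and $R=1+\varepsilon_n$, both functions are at most $2\varepsilon_n\|f\|/(N\lambda)$ in absolute value outside $B_{1-\varepsilon_n}$. Inside that ball they solve the same equation, and we apply (\ref{comp}) again.
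\end{pf}

Here is the main result of this section.

\begin{theorem}\label{mainQ}
Let $\widetilde N_\pm>2$ and $1<p<(\widetilde N_\pm+2)/(\widetilde N_\pm-2)$. For all large $n$, problem (\ref{P}) with $F=Q^\pm_{\lambda,\Lambda}$ and $\Omega=\Omega_n$ has a solution $u_n$. Extended by zero, these solutions converge uniformly to $U_+$.
\end{theorem}

For $\delta>0$ we truncate the nonlinearity by setting
$$
g(x,t)=\big(\min\{t_+,\,U_+(x)+\delta\}\big)^p .
$$
This function is bounded, and it is radial and nonincreasing in $|x|$. It is nondecreasing in $t$, with Lipschitz constant $p(U_+(x)+\delta)^{p-1}$. We need two facts about the equation
\begin{equation}\label{trunc}
Qw+g(x,w)=0\quad\mbox{in }B.
\end{equation}

\begin{lemma}\label{ode}
Two radial solutions of (\ref{trunc}) that agree at the origin are equal.
\end{lemma}

\begin{pf}
Let $z=w_1-w_2$ be their difference. Applying (\ref{comp}) in $B_\rho$ to $w_1-z(\rho)$ and $w_2$ gives $|z-z(\rho)|\le C\rho^2\sup_{B_\rho}|z|$ in $B_\rho$. Since $z(0)=0$, we get $\sup_{B_\rho}|z|\le2C\rho^2\sup_{B_\rho}|z|$. Hence $z=0$ in $B_\rho$ for small $\rho$. For $r\ge\rho$ both profiles solve one equation $w''=H(r,w,w')$, with $H$ Lipschitz in $(w,w')$, so they continue to agree.
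\end{pf}

The second fact comes from the maximum principle in a half ball, a known route to symmetry (see \cite{Pa,BLP}). The comparison function is a derivative of $U$, as in \cite{SW,EFQ}.

\begin{proposition}\label{symQ}
If $\delta$ is small, every solution of (\ref{trunc}) that is constant on $\partial B$ is radial.
\end{proposition}

\begin{pf}
We work in $B^+=B\cap\{x_1>0\}$, which does not contain the origin. Let
$$
\phi=-\partial_1U=-U'(r)\,\frac{x_1}r,\qquad \beta=\frac{x_1(2-x_1)}{2\lambda}.
$$
Differentiating the radial equation, and using (\ref{polar}) with $\Delta_\theta(x_1/r)=-(N-1)x_1/r$, we find $-Q\phi=pU^{p-1}\phi$. The function $-U'(r)/r=\sigma^{-1}\int_0^1\tau^{d-1}U(r\tau)^p\,d\tau$ lies between two positive constants $\kappa$ and $K$ on $(0,1]$. Thus, in $B^+$,
$$
\kappa x_1\le\phi\le Kx_1,\qquad 0\le\beta\le x_1/\lambda,\qquad -Q\beta\ge1 .
$$
Put $\eta=\lambda\kappa/(2K)$, and fix $\delta$ so small that $p(U+\delta)^{p-1}\le pU^{p-1}+\eta$ in $B$.

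Given a solution $w$, let $h(x)=w(x_1,x')-w(-x_1,x')$. Then $h=0$ on $\partial B^+$ and $|Qh|\le(pU^{p-1}+\eta)|h|$. Since $Qh$ is bounded, the maximum principle gives $|h|\le C\beta$. So there is a least $t\ge0$ with $|h|\le t\phi$ in $B^+$. Consequently
$$
|Qh|\le t\,(pU^{p-1}\phi+\eta K)\le-t\,Q\chi,\qquad\mbox{where}\quad\chi=\phi-\kappa x_1+\eta K\beta\ge0 .
$$
By the maximum principle again,
$$
|h|\le t\chi\le t\Big(\phi-\frac\kappa2x_1\Big)\le t\Big(1-\frac{\kappa}{2K}\Big)\phi .
$$
Hence $t=0$, and $w$ is even in $x_1$. The direction $x_1$ is arbitrary, so $w$ is radial.
\end{pf}

\begin{pf}[Proof of Theorem \ref{mainQ}]
Fix $\delta$ as in Proposition \ref{symQ}. The dilates $U_s(x)=s^{2/(p-1)}U(sx)$ solve the equation in (\ref{U}). The value $U_s(0)$ increases with $s$, and $U_s(1)$ has the sign of $1-s$. Choose $0<s_-<1<s_+$ so that $U_s\le U+\delta$ in $B$ for all $s\in[s_-,s_+]$. For these $s$, the function $U_s$ solves (\ref{trunc}). Let $J=[U_{s_-}(0),U_{s_+}(0)]$, and let $\Pi:\R\to J$ be the nearest point projection.

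For a regular domain $\Omega$, define $\Phi_\Omega:X\to X$ by
$$
\Phi_\Omega(w)=v-v(0)+\Pi\big(2w(0)-v(0)\big),\qquad v=T_\Omega\,g(\cdot,w).
$$
Since $g$ and $\Pi$ are bounded, Lemma \ref{dir} shows that $\Phi_\Omega$ is continuous with relatively compact range. By Schauder's theorem \cite[Corollary 11.2]{GT} it has a fixed point. For any fixed point $w$, the constant $a=w(0)-v(0)$ satisfies
\begin{equation}\label{fix}
w=T_\Omega\,g(\cdot,w)+a,\qquad w(0)=\Pi\big(w(0)+a\big).
\end{equation}

We claim that $\Phi_B$ has no fixed point other than $U_+$. A fixed point $w$ solves (\ref{trunc}) and equals $a$ outside $B$. Also $w(0)\in J$, so $w(0)=U_s(0)$ for some $s\in[s_-,s_+]$. By Proposition \ref{symQ} and Lemma \ref{ode}, $w=U_s$ in $\overline B$, and hence $a=U_s(1)$. If $s>1$, then $a<0$ and $w(0)>\min J$. This gives $\Pi(w(0)+a)<w(0)$, contrary to (\ref{fix}). If $s<1$, then $a>0$ and $w(0)<\max J$, which is excluded in the same way. So $s=1$, $a=0$ and $w=U_+$.

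Now let $w_n$ be a fixed point of $\Phi_{\Omega_n}$, with constant $a_n$. By Lemma \ref{conv}, $\Phi_{\Omega_n}\to\Phi_B$ uniformly on $X$, so $w_n-\Phi_B(w_n)\to0$. Therefore $\{w_n\}$ is relatively compact and its limit points are fixed by $\Phi_B$. By the claim, $w_n\to U_+$ in $X$. Since $a_n$ is the value of $w_n$ on $\partial B_2$, we also have $a_n\to0$.

It follows that $w_n(0)+a_n$ tends to $U(0)$, an interior point of $J$. For large $n$ the second equation in (\ref{fix}) thus reads $w_n(0)=w_n(0)+a_n$, that is, $a_n=0$. Then $w_n=T_{\Omega_n}g(\cdot,w_n)\ge0$ by the maximum principle. For large $n$ we also have $w_n\le U_++\delta$, so $g(\cdot,w_n)=w_n^p$. Finally $w_n(0)>0$, and the strong maximum principle in the connected set $\Omega_n\setminus\{0\}$ gives $w_n>0$ in $\Omega_n$. We take $u_n=w_n$.
\end{pf}

\section{The extremal operators $\M^\pm_{\lambda,\Lambda}$.}

Let $\M=\M^\pm_{\lambda,\Lambda}$, $N\ge3$ and $d=\widetilde N_\pm>2$. Solutions are now taken in $C(\overline G)\cap W^{2,N}_{loc}(G)$. Those of (\ref{P}) are classical, by interior regularity \cite[Chapter 8]{CC}. The exponents $p^*_\pm$ are defined by the following theorem of Felmer and Quaas \cite{FQ}; see also \cite{MNP}.

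\begin{theorem}\label{radM}
There is a number $p^*_\pm>1$ such that, for $p>1$, problem (\ref{P}) with $F=\M^\pm_{\lambda,\Lambda}$ and $\Omega=B$ has a radial $C^2$ solution $U$ if and only if $p<p^*_\pm$.
\end{theorem}

For radial $w$ we have $\M w=m(w'')+(N-1)m(w'/r)$, where $m$ is an increasing piecewise linear bijection of $\R$. So the radial equation again has the form $w''=H(r,w,w')$, with $H$ locally Lipschitz for $r>0$. The profile $U$ is nonincreasing, by the minimum principle in each $B_r$. Uniqueness for the Cauchy problem at $r=1$ then gives $U'(1)<0$. We continue $U$ by setting $U'(r)=U'(1)r^{1-d}$ for $r>1$. It then satisfies (\ref{U}) with $\M$ in place of $Q$.

With $\{\Omega_n\}$ as in (\ref{dom}), our second result is the following.

\begin{theorem}\label{mainM}
Let $\widetilde N_\pm>2$ and $1<p<p^*_\pm$. For all large $n$, problem (\ref{P}) with $F=\M^\pm_{\lambda,\Lambda}$ and $\Omega=\Omega_n$ has a solution $u_n$. Extended by zero, these solutions converge uniformly to $U_+$.
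\end{theorem}

The difference $\M u_1-\M u_2$ lies between $\M^-_{\lambda,\Lambda}(u_1-u_2)$ and $\M^+_{\lambda,\Lambda}(u_1-u_2)$. It therefore equals $L(u_1-u_2)$ for some operator $L$ of the kind considered in (a) and (b). In particular the maximum principles and (\ref{comp}) hold for $\M$. In a regular domain, the problem $-\M v=f\in X$, $v=0$ on $\partial\Omega$, has a solution in our class \cite[Corollary 3.10]{CCKS}. With (b) and (\ref{comp}), this gives Lemma \ref{dir} for $\M$. The proofs of Lemmas \ref{conv} and \ref{ode} apply as written.

It remains to replace Proposition \ref{symQ}. Define $g$ as before, with any $\delta>0$. We use moving planes in the form due to Berestycki and Nirenberg \cite{BN}; see \cite{DS} for viscosity solutions.

\begin{proposition}\label{symM}
If $\M w+g(x,w)=0$ in $B$, $w(0)>0$ and $w$ is constant on $\partial B$, then $w$ is radial.
\end{proposition}

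\begin{pf}
By the strong maximum principle, $w$ exceeds its boundary value throughout $B$. For $0<\mu<1$ and $x\in\Sigma_\mu=B\cap\{x_1>\mu\}$, let
$$
x^\mu=(2\mu-x_1,x'),\qquad h_\mu(x)=w(x)-w(x^\mu),\qquad G_\mu=\{x\in\Sigma_\mu: h_\mu(x)>0\}.
$$
Since $|x^\mu|<|x|$, the monotonicity and Lipschitz properties of $g$ give $Lh_\mu\ge-C(h_\mu)_+$, for some $L$ as above. On $\partial\Sigma_\mu$ we have $h_\mu\le0$, strictly where $x_1>\mu$. By (a),
$$
\sup_{G_\mu}h_\mu\le C|G_\mu|^{1/N}\sup_{G_\mu}h_\mu .
$$
So there is $c>0$, independent of $\mu$, such that $G_\mu$ is empty whenever $|G_\mu|<c$.

The set $S$ of those $\mu$ with $G_\mu=\emptyset$ thus contains all $\mu$ near $1$. It is closed in $(0,1)$ by continuity. If $\mu\in S$, the strong maximum principle gives $h_\mu<0$ in $\Sigma_\mu$. Then $|G_\nu|\to0$ as $\nu\to\mu$, by dominated convergence, so $S$ is also open. Hence $S=(0,1)$. Letting $\mu\to0$, we get $w(x_1,x')\le w(-x_1,x')$ for $x_1>0$. This holds for every direction, so $w$ is radial.
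\end{pf}

\begin{pf}[Proof of Theorem \ref{mainM}]
The proof of Theorem \ref{mainQ} did not use linearity. It used the invariance of the operator under adding constants, the scaling that produces $U_s$, the maximum principles, (\ref{U}), Lemmas \ref{dir}--\ref{ode}, and the radial symmetry of the fixed points of $\Phi_B$. These fixed points have $w(0)\in J\subset(0,\infty)$, so Proposition \ref{symM} provides the symmetry. The other properties hold for $\M$ by its definition or were checked above. The same proof therefore applies.
\end{pf}

\end{document}
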